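\documentclass[a4paper,12pt]{amsart}

\usepackage[textwidth=400pt,textheight=620pt,includeheadfoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}

\title[Strange complete intersections]{Characterization of strange complete intersections by a top Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A smooth projective variety in $\PN$ is called strange when some point lies on all of its embedded tangent spaces.
  K.~Furukawa proved that the only strange non-linear smooth complete intersections are the odd-dimensional quadrics in characteristic two, and that in dimension at least two they are detected by the condition $H^0(X, T_X(-1)) \neq 0$.
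  We give a short proof of this theorem.
  Strangeness forces the top Chern number of $T_X(-1)$ to be $0$ or $1$.
  For a complete intersection this number is a multiple of the degree, and it vanishes only for quadrics of odd dimension.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of S.~Mori \cite{Mori}, valid in every characteristic $p \geq 0$, a smooth projective variety with ample tangent bundle is a projective space.
For $p = 0$, J.~Wahl \cite{Wahl} reached the same conclusion from a single nonzero section of $T_X \otimes L^{-1}$ with $L$ ample, and he observed that this fails in $p = 2$ for quadrics of odd dimension $\geq 3$.
These quadrics are strange: a smooth projective variety $X \subset \PN$ is called \emph{strange for} $v \in \PN$, or just \emph{strange}, when $v$ lies on the embedded tangent space $\TT_xX$ for all $x \in X$.

E.~Lluis \cite{Lluis} and P.~Samuel \cite{Samuel} determined the smooth strange curves, and S.~Kleiman and R.~Piene \cite[Theorem~7]{KP} the smooth strange hypersurfaces.
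The case of complete intersections is due to K.~Furukawa:

\begin{thm}[{\cite[Theorem~1.1]{Furukawa}}]\label{thm:main}
  For a non-linear smooth complete intersection variety $X \subset \PN$ over an algebraically closed field of characteristic $p \geq 0$, the next two conditions are equivalent:
  \begin{enumerate}
  \item[\textnormal{(a)}] $X$ is strange;
  \item[\textnormal{(b)}] $p = 2$, and $X$ is a quadric of odd dimension.
  \end{enumerate}
  If $\dim(X) \geq 2$, a third equivalent condition is
  \begin{enumerate}
  \item[\textnormal{(c)}] $H^0(X, T_X(-1)) \neq 0$.
  \end{enumerate}
\end{thm}

Here a quadric is a variety of degree $2$.
The substance of the theorem is ``(a) $\Rightarrow$ (b)''.
The proof in \cite{Furukawa} puts the equations of $X$ in a normal form, builds a parameter space of strange complete intersections, constructs members with an isolated singularity case by case, and estimates the dimension of an incidence scheme.
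A related result is that of O.~Benoist \cite[\S 3]{Benoist}, who showed, through the cohomology of sheaves of differential forms, that smooth complete intersections have no nonzero vector fields outside a list of exceptions.
This rules out (a) and (c) off the list, which however contains intersections of two quadrics in $p=2$.

We prove Theorem~\ref{thm:main} by computing one integer, $\deg c_n(T_X(-1))$ with $n = \dim(X)$, in two ways.
All dimensions, multidegrees and characteristics are treated at once, and none of the results above is used.
The twisted vector field attached to a strange point, and with it the argument for ``(a) $\Leftrightarrow$ (c)'', come from \cite[\S 2.2]{Furukawa}; we reprove what we need.
The implication ``(b) $\Rightarrow$ (a)'' is classical, as is counting zeros of a vector field by a Chern class, and no novelty is claimed for curves or hypersurfaces.
What we add is that this count settles ``(a) $\Rightarrow$ (b)'' in every codimension.

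In \S\ref{sec:strange} we compute the Chern number from strangeness.
In \S\ref{sec:ci} we compute it from the multidegree and compare the two answers.

\section{Strangeness and twisted vector fields}\label{sec:strange}

\subsection{Preliminary}

Let $K$ be the ground field, and let $\PN$ be the space of lines in $V = K^{N+1}$.
Throughout, $X \subset \PN$ is a smooth irreducible projective variety of dimension $n \geq 1$ and degree $d$, and $h := c_1(\sO_X(1))$, so that $\deg(h^n) = d$.
We use three textbook facts, which hold in any characteristic.
\begin{enumerate}
\item[(F1)] The total Chern class is multiplicative in short exact sequences of vector bundles, and $c(\sO_X(k)) = 1 + kh$ \cite[Appendix~A, \S 3]{Hartshorne}.
\item[(F2)] If a section of a bundle $E$ of rank $n$ on $X$ has a finite, possibly empty, zero scheme $Z$, then $\deg c_n(E)$ is the length of $Z$ \cite[Example~3.2.16]{Fulton}.
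\item[(F3)] If $X$ is a complete intersection of hypersurfaces of degrees $e_1, \dots, e_r$, then $d = e_1 \cdots e_r$ and $N_{X/\PN} \simeq \bigoplus_i \sO_X(e_i)$. If also $n \geq 2$, then $H^1(X, \sO_X(-1)) = 0$ \cite[III, Exercise~5.5]{Hartshorne}.
\end{enumerate}

\subsection{Zeros of the section given by a strange point}

Put $Q := T_{\PN}(-1)|_X$. The Euler sequence and the normal sequence read
\begin{gather}
  0 \rightarrow \sO_X(-1) \rightarrow V \otimes \sO_X \rightarrow Q \rightarrow 0, \label{eq:euler}\\
  0 \rightarrow T_X(-1) \rightarrow Q \rightarrow N_{X/\PN}(-1) \rightarrow 0. \label{eq:normal}
\end{gather}
Let $\hat x \subset \hat\TT_x \subset V$ be the vector subspaces corresponding to $x \in X$ and to $\TT_xX$.
The fiber of \eqref{eq:normal} at $x$ is then
\[
  0 \rightarrow \hat\TT_x/\hat x \rightarrow V/\hat x \rightarrow V/\hat\TT_x \rightarrow 0.
\]
For $w \in V$, let $s_w \in H^0(X, Q)$ be the image of $w$ under \eqref{eq:euler}.

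\begin{prop}\label{thm:zeros}
  Let $v = [w] \in \PN$.
  The variety $X$ is strange for $v$ exactly when $s_w \in H^0(X, T_X(-1))$.
  In that case $s_w \neq 0$, and
  \[
    \deg c_n(T_X(-1)) =
    \begin{cases}
      0 & \text{if } v \notin X,\\
      1 & \text{if } v \in X.
    \end{cases}
  \]
\end{prop}

\begin{proof}
  The image of $s_w$ in $N_{X/\PN}(-1)$ vanishes at $x$ if and only if $w \in \hat\TT_x$. As $X$ is reduced, this gives the first assertion.

  Suppose that $s_w \in H^0(X, T_X(-1))$.
  Since \eqref{eq:normal} splits locally, the zero scheme $Z$ of $s_w$ may be computed in $Q$.
  The value $s_w(x)$ is the class of $w$ in $V/\hat x$, so $Z = X \cap \{v\}$ as a set. In particular $s_w \neq 0$.

  By (F2), it remains to see that $Z$ is reduced when $v \in X$.
  Take a basis $w, u_1, \dots, u_N$ of $V$, with dual coordinates $z_0, \dots, z_N$.
  Near $v$, the subbundle $\sO_X(-1)$ is generated by $w + \sum_{j \geq 1} (z_j/z_0) u_j$.
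  Hence $s_{u_1}, \dots, s_{u_N}$ is a local frame of $Q$, and
  \[
    s_w = - \sum_{j=1}^N (z_j/z_0)\, s_{u_j}.
  \]
  The coefficients $z_j/z_0$ generate the maximal ideal of $\sO_{X,v}$, so $Z$ is reduced.
\end{proof}

\section{Top Chern class for complete intersections}\label{sec:ci}

\begin{prop}\label{thm:chern}
  Let $X$ be a complete intersection of $r \geq 1$ hypersurfaces of degrees $e_1, \dots, e_r \geq 2$.
  Then $\deg c_n(T_X(-1)) = md$ for an integer $m$, and $m = 0$ if and only if $r = 1$, $e_1 = 2$, and $n$ is odd.
\end{prop}

\begin{proof}
  Put $a_i := e_i - 1 \geq 1$, and let
  \[
    b_k := \sum_{k_1 + \dots + k_r = k} a_1^{k_1} \cdots a_r^{k_r} \qquad (k_i \geq 0),
  \]
  so that $b_0 = 1$.
  Applying (F1) and (F3) to \eqref{eq:euler} and \eqref{eq:normal}, we get
  \[
    c(T_X(-1)) = \frac{1}{(1-h)\prod_{i}(1 + a_ih)}
    = \Bigl(\sum_{j \geq 0} h^j\Bigr)\Bigl(\sum_{k \geq 0} (-1)^k b_k h^k\Bigr).
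  \]
  Thus $c_n(T_X(-1)) = m h^n$ with $m = b_0 - b_1 + \dots + (-1)^n b_n$.

  If $r = 1$ and $a_1 = 1$, then every $b_k$ is $1$, so $m = 0$ exactly for odd $n$.
  Otherwise $b_k > b_{k-1}$ for all $k \geq 1$: the terms of $b_k$ with $k_1 \geq 1$ add up to $a_1b_{k-1}$, and either $a_1 \geq 2$ or there is a further term $a_2^k > 0$.
  Then
  \[
    (-1)^n m = (b_n - b_{n-1}) + (b_{n-2} - b_{n-3}) + \cdots > 0,
  \]
  the last summand being $b_1 - b_0$ for odd $n$ and $b_0$ for even $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The linear equations among those defining $X$ cut out a linear space which contains every $\TT_xX$, and in which $X$ is a complete intersection.
  Replacing $\PN$ by this space changes none of (a), (b), (c), so we may assume that all $e_i \geq 2$.
  Since $X$ is non-linear, we have $n \geq 1$, $r \geq 1$ and $d \geq 2$.

  Now $X$ is a quadric if and only if it is a hypersurface defined by a quadratic form $f$.
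  In that case, for $w = (w_0, \dots, w_N) \neq 0$, the condition $[w] \in \TT_xX$ says that the linear form $D_wf := \sum_j w_j\, \partial f/\partial z_j$ vanishes at $x$.
  As $X$ lies in no hyperplane,
  \begin{equation}\label{eq:quadric}
    X = (f = 0) \text{ is strange for } [w] \iff D_wf = 0.
  \end{equation}

  (a) $\Rightarrow$ (b).
  Let $X$ be strange for $v = [w]$.
  Propositions~\ref{thm:zeros} and~\ref{thm:chern} give $md \in \{0, 1\}$, and $d \geq 2$ forces $m = 0$.
  By the same two propositions, $v \notin X$ and $X$ is a quadric $(f = 0)$ of odd dimension.
  By \eqref{eq:quadric} and Euler's formula, $2f(w) = (D_wf)(w) = 0$.
  Since $f(w) \neq 0$, we conclude that $p = 2$.

  (b) $\Rightarrow$ (a).
  For $p = 2$, the constant matrix $[\partial^2 f/\partial z_i \partial z_j]$ is symmetric with zero diagonal, that is, alternating.
  Its size $N + 1 = n + 2$ is odd, so its kernel contains some $w \neq 0$.
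  Then $D_wf = 0$, and \eqref{eq:quadric} applies.

  (a) $\Leftrightarrow$ (c) for $n \geq 2$.
  Proposition~\ref{thm:zeros} shows that (a) implies (c).
  Conversely, $H^1(X, \sO_X(-1)) = 0$ by (F3), so $V \rightarrow H^0(X, Q)$ is surjective by \eqref{eq:euler}.
  A nonzero section of $T_X(-1) \subset Q$ is therefore $s_w$ for some $w \neq 0$, and $X$ is strange for $[w]$ by Proposition~\ref{thm:zeros}.
\end{proof}

\begin{rem}
  Proposition~\ref{thm:zeros} does not require $X$ to be a complete intersection.
  For a smooth strange curve of genus $g$ it reads $2 - 2g - d \in \{0, 1\}$, so the curve is a line or a conic.
  The count above may thus be seen as a higher-dimensional form of the computation with Hurwitz's formula in Samuel's proof for curves \cite[IV, Theorem~3.9]{Hartshorne}.
\end{rem}

\end{document}
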